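\documentclass[twoside,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\def\Ba{\textrm{\bf Bad}}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{prop}[theo]{\sc Proposition}

\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Toral dynamics without badly approximable targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m \geq 2$, we construct a volume-preserving $C^m$ diffeomorphism $T$ of the $m$-torus, H\"older conjugate to a minimal translation, such that $\liminf_{q \to \infty} q (\log q)^{1/4} \|T^q x - y\|^m = 0$ for all $x$ and all $y$. Thus the badly approximable targets, which form a winning set for every translation, may be absent from every orbit. For almost every orbit, the same happens after a generic measure-preserving change of coordinates in any free minimal $\ZZ^n$-action by translations.
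\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Write $\TT^m := \RR^m/\ZZ^m$, and let $\lambda$ be Lebesgue measure on it. We use the sup norm $\|\cdot\|$, and $\|x\|_\ZZ$ is the distance from $x$ to the nearest integer vector. Given an action $(T^q)_{q \in \ZZ^n}$ on $\TT^m$ which preserves $\lambda$, and a point $x \in \TT^m$, put
\[\Ba_T(x) := \Big\{y \in \TT^m \mid \inf_{q \in \ZZ^n \setminus \{0\}} \|q\|^n \, \|T^q x - y\|_\ZZ^m > 0\Big\}.\]
We call this the \textbf{set of badly approximable targets} for the orbit of $x$. If $T^q x = x + Aq$ for a real $m \times n$ matrix $A$, then $\Ba_T(0)$ is the set $\Ba_A(m,n)$ of those $y$ for which the system of affine forms $Aq - y$ is badly approximable.

For these linear actions, badly approximable targets always exist. When $m=n=1$, this is due to A.~Khintchine (1926)~\cite{Kh}; its counterpart in the geometry of numbers is H.~Davenport's theorem on indefinite binary quadratic forms (1951)~\cite{Da}. Y.~Bugeaud, S.~Harrap, S.~Kristensen, and S.~Velani~\cite{BHKV} proved that $\Ba_A(m,n)$ has Hausdorff dimension $m$ for every $A$. J.~Tseng~\cite{Ts} showed that it is winning for Schmidt's game when $m=n=1$, and M.~Einsiedler and Tseng~\cite{ET} and N.~Moshchevitin~\cite{Mo} did so in all dimensions. None of these theorems needs a Diophantine hypothesis on $A$.

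Such targets also exist at the opposite extreme. For independent, uniformly distributed points $x_q$ on the circle, there is almost surely a $y$ with $\liminf q \|x_q - y\|_\ZZ > 0$, by L.~Shepp's solution of Dvoretzky's covering problem~\cite{Sh}. (See~\cite{HSSZ} for coverings driven by arithmetic sequences and~\cite{HHL} for a survey of shrinking targets.) One may therefore suspect a general dynamical principle, namely that the orbits of a measure-preserving action always have badly approximable targets. We show that there is no such principle. It fails by a power of the logarithm, and it fails even for diffeomorphisms which are topologically translations.

\subsection{Statement of results} Let
\[\delta_0 := \frac{\log (4/3)}{\log 3} = 0.2618\ldots,\]
and let $R_\alpha$ denote translation by $\alpha$. The main result is as follows.

\begin{theo}\label{thmSmooth}
Let $m \geq 2$. There are a minimal translation $R_\alpha$ of $\TT^m$ and a volume-preserving homeomorphism $H$ such that $T := H R_\alpha H^{-1}$ has the following properties:
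\begin{enumerate}[\upshape (i)]
\item $T$ is a diffeomorphism of class $C^{m+\gamma}$ for every $\gamma \in (0,1)$;
\item $H$ and $H^{-1}$ are $\gamma$-H\"older for every $\gamma \in (0,1)$;
\item for every $\delta < \delta_0$ and all $x, y \in \TT^m$,
\[\liminf_{q \to +\infty} \ q \, (\log q)^{\delta} \, \|T^q x - y\|_\ZZ^m = 0.\]
\end{enumerate}
In particular, $\Ba_T(x)$ is empty for every $x$.
\end{theo}

\noindent The theorem is proved in Section~\ref{secSmooth}. One cannot take $\gamma = 1$ in (ii): a bilipschitz conjugacy preserves badly approximable targets, so $\Ba_T(x)$ would have full dimension by~\cite{BHKV}. Nor can one take $m=1$, since a homeomorphism of the circle which preserves $\lambda$ is an isometry.

Measurable conjugacies give examples in every dimension, and in particular from every irrational rotation of the circle.

\begin{theo}\label{thmGeneric}
Let $m, n \geq 1$, and suppose that the map $\ZZ^n \to \TT^m$, $q \mapsto Aq$, is injective and has dense image. For a residual set of $\lambda$-preserving automorphisms $h$ of $\TT^m$, almost every $x$ has the following property: for every $\delta < \delta_0$ and every $y \in \TT^m$,
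\[\liminf_{q \in \NN^n, \ \|q\| \to \infty} \|q\|^n (\log \|q\|)^\delta \, \|h(x + Aq) - y\|_\ZZ^m = 0.\]
\end{theo}

\noindent The proof is in Section~\ref{secGeneric}. Both theorems rest on a covering construction, given in Section~\ref{secCover}, whose simplest case is the following.

\begin{theo}\label{thmNeedle}
Let $\delta < \delta_0$. For arbitrarily large $X$, there is a periodic subset of $\RR^2$ of density one which meets every translate of
\[\{(s,y) \mid 1 \leq s \leq X, \ s|y| \leq (\log X)^{-\delta}\}.\]
\end{theo}

\noindent For $\delta > 0$ and $X$ large, Davenport's theorem shows that no lattice of density one can do this. These regions are the hyperbolic needles studied by J.~Beck~\cite{Be}.

\subsection{Background on automorphisms and towers}\label{subsecBack}

Let $\Aut(\lambda)$ be the group of invertible $\lambda$-preserving transformations of $\TT^m$, modulo null sets. It carries the weak topology, which is that of convergence in measure. We need four standard facts. The first three are in~\cite{Ha}, and the last is Rokhlin's lemma for $\ZZ^n$~\cite{Co, KW}. \medskip

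\noindent$\bullet$ The space $\Aut(\lambda)$ is completely metrizable.

\noindent$\bullet$ The maps which permute the dyadic cubes of some given side by translations are dense in $\Aut(\lambda)$.

\noindent$\bullet$ Two measurable subsets of $\TT^m$ of equal measure are isomorphic as measure spaces, modulo null sets.

\noindent$\bullet$ For a free $\lambda$-preserving action of $\ZZ^n$, $S \in \NN$, and $\varepsilon > 0$, there is a measurable set $Y$ whose images under the elements of $\{0, \ldots, S-1\}^n$ are disjoint and have total measure greater than $1 - \varepsilon$. \medskip

Theorem~\ref{thmSmooth} uses the method of successive conjugations of D.~Anosov and A.~Katok~\cite{AK}. In its usual $C^\infty$ form, that method produces orbits which repeat themselves for very long times, and these are too slow for our purpose. We use conjugations on a lattice scale instead. This limits the smoothness, much as in M.~Herman's $C^{3-\varepsilon}$ examples~\cite{He}.

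\subsection{The setup}\label{subsecSetup}

The construction depends on a large integer $w$ such that $w+1$ is a power of $3$. Set
\[\rho := (w+1)^{-\delta_0}, \qquad K := (2w)^{2m}, \qquad L := (2w)^{2n}, \qquad R := K^n = L^m.\]
We think of $\RR^n$ as time and of $\RR^m$ as space. A \textbf{time cube of level $i$} is a half-open cube of the grid $K^{-i}\ZZ^n$, and a \textbf{space cube of level $i$} is a half-open cube of the grid $L^{-i}\ZZ^m$. Both have volume $R^{-i}$. We write $\mathbf{1} := (1, \ldots, 1) \in \RR^n$, and $e_1, \ldots, e_m$ is the standard basis of $\RR^m$.

Constants implied by $\ll$ never depend on $w$. All the times $q$ that we produce satisfy $\log \|q\| \ll w \log w$, and the exponent $\delta_0$ enters through
\begin{equation}\label{eqnRate}
\rho \, (w \log w)^\delta \to 0 \quad \textrm{as } w \to \infty, \quad \textrm{for each } \delta < \delta_0.
\end{equation}
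For $k \geq 3$, put $\delta_k := (1 - 1/k)\delta_0$.

\section{A proof of Theorem~\ref{thmNeedle}}\label{secCover}

The starting point is a small observation. Cover the upper half of the unit square by two horizontal strips, the right half by two vertical strips, and the remaining quarter by itself. These five rectangles have area $1/4$, yet three points suffice to meet all of them. We first show that the saving of $3/4$ can be iterated. Overlapping rectangles of equal area are familiar from H.~Bohr's construction in differentiation theory (see~\cite{Gu}); here they must cover every point, using few different shapes.

Let $\FF := \ZZ/2\ZZ$. Two pairs of words $(a,b)$ and $(x,y)$ \textbf{agree to order $(i,j)$} if $a$ and $x$ have the same first $i$ letters and $b$ and $y$ have the same first $j$ letters. A set $P \subset \FF^d \times \FF^d$ is \textbf{blocking} if each element of $\FF^d \times \FF^d$ agrees to order $(i, d-i)$ with an element of $P$, for some $0 \leq i \leq d$.

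\begin{lemm}\label{lemmBlock}
There is a blocking set $P \subset \FF^w \times \FF^w$ with $|P| = \rho \, 2^w$.
\end{lemm}

\begin{proof}
For $d=0$, the pair of empty words forms a blocking set. Given a blocking set $P$ of words of length $d$, we construct a blocking set $P'$ of words of length $3d+2$ with $|P'| = 3 \cdot 4^d |P|$. This step triples $d+1$ and multiplies $|P|/2^d$ by $3/4$, so the lemma follows by induction.

Let $P'$ consist of the pairs of concatenations
\begin{align}
&\big( (a+u,\, 1,\, v,\, e,\, a), \ (b+v,\, 1,\, u,\, e,\, b) \big), \label{eqnTypeI}\\
&\big( (u,\, 0,\, a,\, 0,\, 0^d), \ (v,\, 0,\, b,\, 0,\, 0^d) \big), \label{eqnTypeII}
\end{align}
where $(a,b) \in P$, $u, v \in \FF^d$, and $e \in \FF$. These pairs are distinct, so $P'$ has the stated size. Write an arbitrary pair of words of length $3d+2$ as
\[x = (x_0, \xi_1, x_1, \xi_2, x_2), \qquad y = (y_2, \eta_1, y_1, \eta_2, y_0),\]
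with $x_r, y_r \in \FF^d$ and $\xi_r, \eta_r \in \FF$.

\medskip\noindent\textbf{Case: $\eta_1 = 1$.}
Put $u = y_1$ and $e = \eta_2$. Take $(a,b) \in P$ agreeing with $(x_0 + u, y_0)$ to some order $(i, d-i)$, and put $v = y_2 + b$. Then (\ref{eqnTypeI}) agrees with $(x,y)$ to order $(i, 3d+2-i)$.

\medskip\noindent\textbf{Case: $\xi_1 = 1$.}
Put $v = x_1$ and $e = \xi_2$. Take $(a,b) \in P$ agreeing with $(x_2, y_2 + v)$ to some order $(i, d-i)$, and put $u = x_0 + a$. Then (\ref{eqnTypeI}) agrees with $(x,y)$ to order $(2d+2+i, d-i)$.

\medskip\noindent\textbf{Case: $\xi_1 = \eta_1 = 0$.}
Put $u = x_0$ and $v = y_2$. Take $(a,b) \in P$ agreeing with $(x_1, y_1)$ to some order $(i, d-i)$. Then (\ref{eqnTypeII}) agrees with $(x,y)$ to order $(d+1+i, 2d+1-i)$.
\end{proof}

Next we turn words into points. We add extra digits, which make the points evenly distributed in time and in space, and which let us find them in the future of a given time. The extra digits are read in opposite orders in time and in space, as in the van der Corput set.

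\begin{lemm}\label{lemmPoints}
There is a family $(s_\pi, y_\pi)_{\pi \in \Pi}$ of points of $[0,1)^n \times [0,1)^m$, with $s_\pi \in K^{-2w}\ZZ^n$, $y_\pi \in L^{-2w}\ZZ^m$, and $|\Pi| = \rho R^{3w}$, such that the following hold.
\begin{enumerate}[\upshape (a)]
\item Each point of $K^{-2w}\ZZ^n \cap [0,1)^n$ equals $s_\pi$ for exactly $\rho R^w$ indices $\pi$. Each point of $L^{-2w}\ZZ^m \cap [0,1)^m$ equals $y_\pi$ for exactly $\rho R^w$ indices $\pi$.
\item Each $(s,y) \in [0,1)^n \times [0,1)^m$ lies in a product $I \times J$, where $I$ is a time cube of some level $i \in [w, 2w]$ and $J$ is a space cube of level $3w-i$, such that $I \times J$ contains a point of the family. Moreover, if $I' := I + 2K^{-i}\mathbf{1}$ lies in the same time cube of level $i-1$ as $I$, then $I' \times J$ also contains a point of the family.
\end{enumerate}
\end{lemm}

\begin{proof}
We expand time vectors in base $K$ and space vectors in base $L$. The digit sets $\{0, \ldots, K-1\}^n$ and $\{0, \ldots, L-1\}^m$ have $R$ elements each. Identify both with $\FF \times Z$, where $|Z| = R/2$, and call the $\FF$-component of a digit its bit. We arrange that the bit of a time digit is the parity of its first coordinate.

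Let $\Pi := P \times \FF^w \times \FF^w \times Z^{3w}$, with $P$ as in Lemma~\ref{lemmBlock}. For $\pi = ((a,b), u, v, z)$, form the words $a^* := (u, a+v)$ and $b^* := (v, b+u)$ of length $2w$. For $1 \leq r \leq 2w$, let the $r$-th digits of $s_\pi$ and $y_\pi$ be
\[(a^*_r, z_r) \qquad \textrm{and} \qquad (b^*_r, z_{3w+1-r}),\]
respectively. All later digits are zero.

Prescribing $s_\pi$ amounts to prescribing $u$, $a+v$, and $z_1, \ldots, z_{2w}$. This leaves $|P|(R/2)^w = \rho R^w$ choices of $\pi$. The count for $y_\pi$ is the same, which proves (a).

For (b), let $(u, x')$ and $(v, y')$ be the first $2w$ bits of $s$ and of $y$. Take $(a,b) \in P$ agreeing with $(x'+v, y'+u)$ to order $(i_0, w - i_0)$, and put $i := w + i_0$. Then the first $i$ letters of $a^*$ are the first $i$ bits of $s$, and the first $3w-i$ letters of $b^*$ are the first $3w-i$ bits of $y$. Read off $z_1, \ldots, z_i$ from the first $i$ digits of $s$, and $z_{3w}, \ldots, z_{i+1}$ from the first $3w-i$ digits of $y$. The resulting point lies in $I \times J$.

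Under the last hypothesis, passing from $I$ to $I'$ adds $(2, \ldots, 2)$ to the $i$-th time digit, without a carry. The bit of this digit is unchanged, so we only need to change $z_i$. This does not affect the first $3w-i$ space digits.
\end{proof}

\begin{lemm}\label{lemmGamma}
Let $n=1$, so that $K=R$. There is a set $\Gamma \subset K^{-2w}\ZZ \times L^{-2w}\ZZ^m$, invariant under $\ZZ^{1+m}$ and having $N_0 \leq 2\rho R^{3w}$ points modulo $\ZZ^{1+m}$, with the following property. For every $(s,y) \in \RR \times \RR^m$, there are $(s',y') \in \Gamma$ and $i \in [w,2w]$ such that
\begin{equation}\label{eqnCover}
K^{-i} < s' - s < 3K^{-i}, \qquad \|y' - y\| \leq L^{i-3w},
\end{equation}
and $y$ and $y'$ lie in the same space cube of level $0$.
\end{lemm}

\begin{proof}
Take the points $(s_\pi, y_\pi)$. Whenever $i \in [w,2w]$ and the $i$-th digit of $s_\pi$ is $K-2$ or $K-1$, add the point $(s_\pi + 2K^{-i}, y_\pi)$. By Lemma~\ref{lemmPoints}(a), at most $2(w+1)|\Pi|/K \leq |\Pi|$ points are added. In Lemma~\ref{lemmPoints}(b), the set $I' \times J$ now always contains one of our points. Let $\Gamma$ be the periodic extension.
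\end{proof}

To prove Theorem~\ref{thmNeedle}, take $m=n=1$ and apply the map $(s,y) \mapsto (K^{2w}s, N_0K^{-2w}y)$ to $\Gamma$. The image is periodic and has density one. In the new coordinates, (\ref{eqnCover}) gives
\[1 < s'-s < X := 3K^w, \qquad (s'-s)\,|y'-y| \leq 3N_0R^{-3w} \leq 6\rho.\]
Since $\log X \ll w \log w$, the theorem follows from (\ref{eqnRate}). \qed

\section{A proof of Theorem~\ref{thmSmooth}}\label{secSmooth}

In this section $n=1$ and $m \geq 2$. We first build a skew product whose orbits all imitate $\Gamma$. We then rescale it so that it becomes close to a translation, and finally pass to a limit.

\subsection{A skew product}

\begin{lemm}\label{lemmSkew}
There are an integer $N \geq 2^w$ with $\log N \ll w \log w$, a number $\beta \in (0,1)$, and a smooth $1$-periodic map $\Psi : \RR \to \{0\} \times \RR^{m-1}$ with
\begin{equation}\label{eqnPsi}
\sup \|\Psi^{(r)}\| \ll N^r \qquad (0 \leq r \leq m+2),
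\end{equation}
such that $g(\xi) := \xi + \Psi(\xi_1)$ has the following property. For all $\xi, \zeta \in \RR^m$, there is an integer $1 \leq j \leq N$ with
\[j \, \|g(\xi + j\beta e_1) - \zeta\|_\ZZ^m \ll \rho.\]
The implied constants depend only on $m$.
\end{lemm}

\begin{proof}
The map $g$ does not move the first coordinate. We therefore begin by replacing $\Gamma$ with a set in which time and the first space coordinate are jointly evenly distributed.

Put $B := K^{2w}$, so that $\Gamma \subset B^{-1}\ZZ^{1+m}$. Let $(\tau_l)_{l \in \ZZ}$ be a sequence of period $B^2$ which runs through the vectors $(l_1/B, (l_2/B)e_1) \in \RR \times \RR^m$ with integers $0 \leq l_1, l_2 < B$. Define
\[\Gamma' := \bigcup_{l \in \ZZ} \big( \tau_l + \{(s,y) \in \Gamma \mid l \leq y_m < l+1\} \big).\]
As $m \geq 2$, adding $\tau_l$ does not change $y_m$. Applying Lemma~\ref{lemmGamma} to $(s,y) - \tau_{\lfloor y_m \rfloor}$ shows that (\ref{eqnCover}) can always be solved with $(s',y') \in \Gamma'$.

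The set $\Gamma'$ is invariant under $\ZZ \times B^2\ZZ^m$. Let $\Gamma''$ be its intersection with $[0,1) \times [0,B^2)^m$. Given multiples $s \in [0,1)$ and $y_1 \in [0,B^2)$ of $1/B$, exactly
\[N_1 := N_0B^{2(m-2)}\]
points of $\Gamma''$ begin with $(s,y_1)$. Indeed, for each of the $N_0$ classes of $\Gamma$ modulo $\ZZ^{1+m}$, exactly one $l \in [0,B^2)$ gives $(s,y_1)$ modulo $\ZZ^2$. There are then $B^2$ choices for each of $y_2, \ldots, y_{m-1}$.

Set
\[N := 8N_1B^4 = 8N_0B^{2m}, \qquad \beta := \frac{4N_1B - 1}{N}.\]
The bounds on $N$ are clear. The fraction $\beta$ is reduced, and $B^{-3}/2 \leq 2\beta \leq B^{-3}$. Fix $(s,y_1)$ as above. As $j$ runs through the $4N_1B^3$ even integers in $[Ns, N(s+1/B))$, the numbers $j\beta$ increase in steps of at most $B^{-3}$. They span an interval of length at least $2N_1 - B^{-3}/2 \geq N_1 + B^{-3}$. Hence at least $N_1$ of these $j$ satisfy
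\begin{equation}\label{eqnCell}
Ns \leq j < N(s+1/B), \qquad j\beta \in B^{-2}[y_1, y_1 + 1/B) + \ZZ.
\end{equation}
So we can assign to each $p = (s,y) \in \Gamma''$ an even integer $j(p) \in [0,N)$ satisfying (\ref{eqnCell}), in such a way that different points receive different integers.

Modulo $1$, the numbers $j(p)\beta$ are distinct multiples of $2/N$. Fix a smooth function $\varphi$ which equals $1$ on $[0,1]$ and is supported in $(-1/2, 3/2)$, and put
\[\Psi(t) := \sum_{p = (s,y) \in \Gamma''} \ \sum_{l \in \ZZ} \varphi\big(N(t - j(p)\beta - l)\big) \, B^{-2} (0, y_2, \ldots, y_m).\]
The terms have disjoint supports, which gives (\ref{eqnPsi}).

Now let $\xi, \zeta \in \RR^m$. Since $\beta$ has denominator $N$, there is an integer $j_0$ with $\xi_1 \in j_0\beta + [0,1/N) + \ZZ$. Solve (\ref{eqnCover}) with $(s',y') \in \Gamma'$ for
\[s = j_0/N, \qquad y = B^2(\zeta_1, \zeta_2 - \xi_2, \ldots, \zeta_m - \xi_m).\]
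Let $p \in \Gamma''$ represent $(s',y')$. Let $j_1 \equiv j(p) \pmod N$ lie in $[Ns', N(s'+1/B))$, and put $j := j_1 - j_0$. As $1/B \leq K^{-i}$, we have $0 < j \leq 4NK^{-i} \leq N$.

By the choice of $j_0$, we have $\xi_1 + j\beta \in j(p)\beta + [0,1/N) + \ZZ$. Thus, modulo $1$, the first coordinate of $g(\xi + j\beta e_1)$ is within $B^{-3} + 1/N$ of $B^{-2}y'_1$. For $r \geq 2$, its $r$-th coordinate is $\xi_r + B^{-2}y'_r$ modulo $1$. Since $1/N \leq B^{-3}$ and $1/B \leq L^{i-3w}$, it follows that
\[\|g(\xi + j\beta e_1) - \zeta\|_\ZZ \leq 3B^{-2}L^{i-3w}.\]
Recalling that $K = L^m = R$, we conclude that
\[j \, \|g(\xi + j\beta e_1) - \zeta\|_\ZZ^m \leq 4 \cdot 3^m N B^{-2m}R^{-3w} \leq 64 \cdot 3^m \rho. \qedhere\]
\end{proof}

\subsection{Rescaling}

We shrink the skew product by a factor $Q$ in space and slow it down by the factor $Q^m$ in time. Up to a constant, this preserves the product of time and the $m$-th power of distance.

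\begin{prop}\label{propRescale}
Fix integers $q_0 \geq 1$ and $M \geq m+3$. Let $N$ be as in Lemma~\ref{lemmSkew}, and put $Q := q_0N^M$. For large $w$, there are $\alpha \in \RR^m$ and a smooth volume-preserving diffeomorphism $h$ of $\TT^m$ such that, with $T := hR_\alpha h^{-1}$:
\begin{enumerate}[\upshape (a)]
\item $\|\alpha - e_1/q_0\| \ll 1/Q$, \ $\|h^{\pm 1} - \id\|_{C^0} \ll 1/Q$, and $\|h^{\pm 1} - \id\|_{C^1} \ll N$;
\item $\|T - R_\alpha\|_{C^m} \ll N^{m+1}/Q$ and $\|T - R_\alpha\|_{C^{m+1}} \ll N^{m+2}$;
\item for all $x,y \in \TT^m$, there is $q \geq N$ with $\log q \ll w \log w$ and
\[q \, \|T^qx - y\|_\ZZ^m \ll \rho.\]
\end{enumerate}
The implied constants depend only on $m$, $q_0$, and $M$.
\end{prop}

\begin{proof}
Define an integer matrix $G$ by
\[Ge_1 = Qe_1, \qquad Ge_{r+1} = Qe_{r+1} - e_r \quad (1 \leq r < m).\]
Then $\|G\| \leq 2Q$ and $\|G^{-1}\| \leq 2/Q$. For $z \in \ZZ^m$, put $\kappa(z) := \sum_r z_rQ^{m-r}$. The definition of $G$ gives
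\begin{equation}\label{eqnCong}
z \equiv \kappa(z)e_m \quad \textrm{and} \quad Q^me_m \equiv 0 \pmod{G\ZZ^m}.
\end{equation}
In particular, every class of $\ZZ^m/G\ZZ^m$ meets $\{0, \ldots, Q-1\}^m$.

Let $t(x) := Qx_1 - x_2$ be the first coordinate of $Gx$, and set
\begin{gather*}
h(x) := G^{-1}g(Gx) = x + G^{-1}\Psi(t(x)),\\
\alpha' := G^{-1}(e_m + \beta Q^{-m}e_1), \qquad \alpha := (e_1 + \alpha')/q_0.
\end{gather*}
The map $h$ commutes with integer translations and is linearly conjugate to the shear $g$. Hence it is a volume-preserving diffeomorphism of $\TT^m$. Its inverse is $x \mapsto x - G^{-1}\Psi(t(x))$, and (a) follows from (\ref{eqnPsi}).

Since $q_0$ divides $Q$ and $m \geq 2$, we have $t(\alpha) \equiv \eta := \beta Q^{-m}/q_0 \pmod 1$. Also $t \circ h = t$. Therefore
\[T(x) = x + \alpha + G^{-1}\big(\Psi(t(x) + \eta) - \Psi(t(x))\big).\]
By the mean value theorem and (\ref{eqnPsi}), the derivatives of order $r \leq m+1$ of the last term are $\ll Q^{-1} \cdot Q^r \cdot Q^{-m}N^{r+1}$. This proves (b).

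For (c), write $x = h(x')$ with $x' \in \RR^m$, and put $\xi := Gx'$. Choose a lift of $y$ such that $\zeta := Gy$ satisfies $\zeta - \xi \in z^0 + [0,1)^m$ with $z^0 \in \{0, \ldots, Q-1\}^m$. Then $0 \leq \kappa(z^0) < Q^m$. Put $\xi^* := \xi + \kappa(z^0)Q^{-m}\beta e_1$. By Lemma~\ref{lemmSkew}, there are $1 \leq j \leq N$ and $z' \in \ZZ^m$ with
\begin{equation}\label{eqnHit}
\|g(\xi^* + j\beta e_1) + z^0 + z' - \zeta\| \ll (\rho/j)^{1/m}.
\end{equation}
Here $\|z'\| \ll N$, so $|\kappa(z')| \ll NQ^{m-1}$. For large $w$, the integer
\[q' := jQ^m + \kappa(z^0 + z')\]
therefore lies between $Q^m/2$ and $3jQ^m$. By (\ref{eqnCong}),
\begin{align*}
Gh(x' + q'\alpha') &= g(\xi + q'Q^{-m}\beta e_1) + q'e_m\\
&\equiv g\big(\xi^* + j\beta e_1 + \kappa(z')Q^{-m}\beta e_1\big) + z^0 + z' \pmod{G\ZZ^m}.
\end{align*}
The Lipschitz constant of $g$ is $\ll N$, so deleting the term $\kappa(z')Q^{-m}\beta e_1$ changes the right side by $\ll N^2/Q \leq 1/N$. Moreover $1/N \leq (\rho/j)^{1/m}$, because $\rho \geq 2^{-w} \geq 1/N$, $j \leq N$, and $m \geq 2$. Using (\ref{eqnHit}) and applying $G^{-1}$, we get
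\[\|h(x' + q'\alpha') - y\|_\ZZ \ll Q^{-1}(\rho/j)^{1/m}.\]
Finally, $q_0\alpha \equiv \alpha' \pmod{\ZZ^m}$, so $h(x' + q'\alpha') = T^qx$ for $q := q_0q'$. This $q$ satisfies (c).
\end{proof}

\subsection{The limit}

For $k \geq 3$, let $\mathcal{U}_k$ be the set of continuous maps $T : \TT^m \to \TT^m$ such that, for all $x$ and $y$, there is $q \geq k$ with
\[q(\log q)^{\delta_k} \|T^qx - y\|_\ZZ^m < 1/k.\]
If $T \in \mathcal{U}_k$, then by compactness of $\TT^m \times \TT^m$ finitely many $q$ suffice, with a uniform margin. Hence $\mathcal{U}_k$ is open in the uniform topology.

\begin{lemm}\label{lemmStep}
Let $H$ be a smooth volume-preserving diffeomorphism of $\TT^m$, and let $\alpha_0 \in \TT^m$, $k \geq 3$, and $\varepsilon > 0$. Put $\gamma := 1 - 1/k$. There are a smooth volume-preserving diffeomorphism $\tilde H$ and a minimal translation $R_{\tilde\alpha}$ such that $\tilde T := \tilde H R_{\tilde\alpha} \tilde H^{-1}$ lies in $\mathcal{U}_k$ and
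\[\|\tilde\alpha - \alpha_0\|_\ZZ < \varepsilon, \qquad \|\tilde H^{\pm 1} - H^{\pm 1}\|_{C^\gamma} < \varepsilon, \qquad \|\tilde T - HR_{\alpha_0}H^{-1}\|_{C^{m+\gamma}} < \varepsilon.\]
\end{lemm}

\begin{proof}
For smooth $H$, the map $\alpha \mapsto HR_\alpha H^{-1}$ is continuous into $C^{m+1}$. So we may assume that $\alpha_0$ is rational, say of order $q_0$ in $\TT^m$. We may also ignore minimality, since the other conclusions are open conditions on $\tilde\alpha$ and minimal translations are dense.

As $m \geq 2$, the point $\alpha_0$ is represented by $p/q_0$ with $p \in \ZZ^m$ primitive. Choose $U \in GL_m(\ZZ)$ with $Ue_1 = p$. Apply Proposition~\ref{propRescale} with $M := (m+3)k$ to obtain $\alpha$, $h$, and $T$, and put
\[\Phi := HU, \qquad \tilde H := \Phi h U^{-1}, \qquad \tilde\alpha := U\alpha.\]
Then $\tilde T = \Phi T\Phi^{-1}$ and $HR_{\alpha_0}H^{-1} = \Phi R_{e_1/q_0}\Phi^{-1}$. The diffeomorphism $\Phi$ does not depend on $w$, and we now let implied constants depend on it.

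By (a), $\tilde\alpha \to \alpha_0$ as $w \to \infty$. By (a) and the chain rule, the differences $\tilde H^{\pm 1} - H^{\pm 1}$ have $C^0$ norm $\ll 1/Q$ and $C^1$ norm $\ll N$. By (a), (b), and the chain rule, $\tilde T - HR_{\alpha_0}H^{-1}$ has $C^m$ norm $\ll N^{m+1}/Q$ and $C^{m+1}$ norm $\ll N^{m+2}$. We now use the interpolation inequality $\|f\|_{C^\gamma} \ll \|f\|_{C^0}^{1-\gamma}\|f\|_{C^1}^\gamma$. It shows that the H\"older norms in the statement are
\[\ll N^{m+2}Q^{-1/k} \leq 1/N.\]
Finally, $\Phi$ is Lipschitz, so (c) holds for $\tilde T$ as well. By (\ref{eqnRate}), we have $\tilde T \in \mathcal{U}_k$ once $w$ is large.
\end{proof}

Enumerate $\ZZ^m \setminus \{0\}$ as $p_3, p_4, \ldots$. Starting from $H_2 = \id$ and any $\alpha_2$, apply Lemma~\ref{lemmStep} for $k = 3, 4, \ldots$ with $\varepsilon = \varepsilon_k \leq 2^{-k}$. This gives $H_k$ and $\alpha_k$ with
\[T_k := H_kR_{\alpha_k}H_k^{-1} \in \mathcal{U}_k, \qquad p_k \cdot \alpha_k \notin \ZZ.\]
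Both conditions are open, so they persist under uniform perturbations of $T_k$ and $\alpha_k$ of size at most some $r_k > 0$. We require $\varepsilon_l \leq 2^{-l}r_k$ for all $l > k$; this imposes only finitely many conditions on each $\varepsilon_l$.

For every $\gamma < 1$, the sequences $H_k$ and $H_k^{-1}$ converge in $C^\gamma$. Their limits $H$ and $H^{-1}$ are mutually inverse and preserve volume. The $\alpha_k$ converge to a point $\alpha$ with $p_k \cdot \alpha \notin \ZZ$ for all $k$, so $R_\alpha$ is minimal. The $T_k$ converge to $T = HR_\alpha H^{-1}$ in $C^{m+\gamma}$ for every $\gamma < 1$. Thus $\det DT = 1$, and the homeomorphism $T$ is a diffeomorphism. This proves (i) and (ii). Since $T$ belongs to every $\mathcal{U}_k$, (iii) holds as well. \qed

\section{A proof of Theorem~\ref{thmGeneric}}\label{secGeneric}

For $h \in \Aut(\lambda)$ and integers $k' \geq k \geq 3$, define
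\[f_{h,k,k'}(x) := \max_{y \in \TT^m} \ \min_{\substack{q \in \NN^n \\ k \leq \|q\| \leq k'}} \|q\|^n(\log\|q\|)^{\delta_k}\|h(x+Aq) - y\|_\ZZ^m.\]
Let $\mathcal{V}_k$ be the set of $h$ such that $\lambda\{f_{h,k,k'} < 1/k\} > 1 - 1/k$ for some $k'$. Since $f_{h,k,k'}(x)$ is a continuous function of finitely many values $h(x+Aq)$, convergence in measure of $h$ implies convergence in measure of $f_{h,k,k'}$. Hence $\mathcal{V}_k$ is open.

If $h$ lies in every $\mathcal{V}_k$, then almost every $x$ satisfies $\inf_{k'} f_{h,k,k'}(x) < 1/k$ for infinitely many $k$. Such an $x$ has the property in the theorem. It remains to prove that $\mathcal{V}_k$ is dense.

Let $h_0$ permute the dyadic cubes of side $2^{-M}$ by translations. After subdividing, we may take $M$ as large as we like. It therefore suffices to find $h \in \mathcal{V}_k$ with $h(C) = h_0(C)$ for each of these cubes $C$.

\subsection{The rearrangement}

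The action by translations is minimal. By compactness, there is $\ell \in \NN$ such that, for every $x$ and every $C$, some $p \in \{0, \ldots, \ell-1\}^n$ has $x + Ap \in C$. Necessarily $\ell^n \geq 2^{mM}$. Take the family of Lemma~\ref{lemmPoints}, and put
\[\nu := \rho R^w, \qquad D := \ell\lceil \nu^{1/n} \rceil, \qquad S := K^{2w}D.\]
Then $\ell^n\nu \leq D^n \leq (2\ell)^n\nu$, and every orbit visits every $C$ at least $\nu$ times during any cube of times of side $D$.

The action is free, so Rokhlin's lemma gives a set $Y$ whose translates $Y + Ap$, for $p \in \{0, \ldots, S-1\}^n$, are disjoint and have total measure greater than $1 - 1/(2k)$. By Lemma~\ref{lemmPoints}(a), for $x \in Y$, $\pi \in \Pi$, and each $C$ we can choose
\[p(x,\pi,C) \in Ss_\pi + \{0, \ldots, D-1\}^n \quad \textrm{with} \quad x + Ap(x,\pi,C) \in C,\]
so that different $\pi$ give different times. Taking the visits in lexicographic order makes this choice measurable in $x$. For each $C$, the sets
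\[E(\pi,C) := \{x + Ap(x,\pi,C) \mid x \in Y\} \qquad (\pi \in \Pi)\]
are disjoint subsets of $C$. Each has measure
\[\lambda(Y) \leq S^{-n} \leq 2^{-mM}R^{-2w}/\nu.\]

Let $\sigma_C$ be the composition of a positive dilation and a translation which maps $[0,1)^m$ onto $h_0(C)$. The cube $\sigma_C(y_\pi + [0,L^{-2w})^m)$ has measure $2^{-mM}R^{-2w}$, and by Lemma~\ref{lemmPoints}(a) it arises from exactly $\nu$ indices $\pi$. So there is room for an $h \in \Aut(\lambda)$ which maps each $C$ onto $h_0(C)$ and each $E(\pi,C)$ into this cube. We discard an invariant null set, off which these inclusions hold pointwise.

\subsection{The estimate}

Call $p \in \{0, \ldots, S-1\}^n$ \textbf{good} if the first $2w$ base $K$ digits of $p/S$ have all their coordinates at most $K-3$. The proportion of good $p$ is at least $1 - 4wn/K \geq 1 - n/w$. For large $w$, the points $x' = x + Ap$ with $x \in Y$ and $p$ good thus form a set of measure greater than $1 - 1/k$.

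Take such a point $x'$ and any target $y$, say $y \in h_0(C)$. Apply Lemma~\ref{lemmPoints}(b) to $(p/S, \sigma_C^{-1}(y))$. Since $p$ is good, we obtain $i \in [w,2w]$ and $\pi$ with $(s_\pi,y_\pi) \in I' \times J$. Then $p(x,\pi,C)/S \in I'$, so every coordinate of
\[q := p(x,\pi,C) - p\]
lies between $SK^{-i}$ and $3SK^{-i}$. In particular, $q \in \NN^n$ and $D \leq \|q\| \leq S$. Moreover, $x' + Aq \in E(\pi,C)$, so $h(x'+Aq)$ and $y$ both lie in $\sigma_C(J)$. Therefore
\[\|q\|^n\|h(x'+Aq) - y\|_\ZZ^m \leq 3^nS^nR^{-i} \cdot R^{i-3w} = 3^nD^nR^{-w} \leq (6\ell)^n\rho.\]
Now let $w \to \infty$ with $\ell$ fixed. Then $D \to \infty$ and $\log S \ll w\log w$. By (\ref{eqnRate}), we have $f_{h,k,S}(x') < 1/k$ for all these $x'$ once $w$ is large. Hence $h \in \mathcal{V}_k$, as required. \qed

\begin{rema}
We do not claim that $\delta_0$ is optimal. It cannot be replaced by a number greater than $1$: if $\delta > 1$, then $\sum_{\|q\| \geq 2} \|q\|^{-n}(\log\|q\|)^{-\delta}$ converges, and by the Borel--Cantelli lemma the lower limits in Theorems~\ref{thmSmooth} and~\ref{thmGeneric} are infinite for almost every $y$. We have not determined the critical exponent. The value $\delta_0$ comes only from Lemma~\ref{lemmBlock}, and blocking sets with a better exponent would improve all three theorems.
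\end{rema}

\begin{rema}
Theorem~\ref{thmSmooth} gives examples of any prescribed finite smoothness, on tori of large enough dimension. The estimate in Proposition~\ref{propRescale}(b) gives no smallness in $C^{m+1}$. We do not know whether a volume-preserving $C^\infty$ diffeomorphism of a torus can have $\Ba_T(x) = \emptyset$ for almost every $x$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AK} D. Anosov and A. Katok, {\em New examples in smooth ergodic theory. Ergodic diffeomorphisms,} Trans. Moscow Math. Soc. {\bf 23} (1970), 1--35.

\bibitem{Be} J. Beck, ``Probabilistic Diophantine Approximation: Randomness in Lattice Point Counting,'' Springer Monographs in Mathematics, Springer, Cham, 2014.

\bibitem{BHKV} Y. Bugeaud, S. Harrap, S. Kristensen, and S. Velani, {\em On shrinking targets for $\ZZ^m$ actions on tori,} Mathematika {\bf 56} (2010), 193--202.

\bibitem{Co} J.-P. Conze, {\em Entropie d'un groupe ab\'elien de transformations,} Z. Wahrscheinlichkeitstheorie Verw. Gebiete {\bf 25} (1972/73), 11--30.

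\bibitem{Da} H. Davenport, {\em Indefinite binary quadratic forms, and Euclid's algorithm in real quadratic fields,} Proc. London Math. Soc. (2) {\bf 53} (1951), 65--82.

\bibitem{ET} M. Einsiedler and J. Tseng, {\em Badly approximable systems of affine forms, fractals, and Schmidt games,} J. Reine Angew. Math. {\bf 660} (2011), 83--97.

\bibitem{Gu} M. de Guzm\'an, ``Differentiation of Integrals in $\RR^n$,'' Lecture Notes in Mathematics {\bf 481}, Springer, Berlin, 1975.

\bibitem{Ha} P. Halmos, ``Lectures on Ergodic Theory,'' Mathematical Society of Japan, Tokyo, 1956.

\bibitem{HSSZ} M. Hauke, A. Shubin, E. Stefanescu, and A. Zafeiropoulos, {\em Circle coverings driven by arithmetic sequences: a percolation approach to Diophantine approximation and fractal intersections,} preprint, arXiv:2604.02005 (2026).

\bibitem{He} M. Herman, ``Sur les courbes invariantes par les diff\'eomorphismes de l'anneau,'' Vol.~1, Ast\'erisque {\bf 103--104}, Soci\'et\'e Math\'ematique de France, Paris, 1983.

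\bibitem{HHL} Z. Hu, J. Huang, and B. Li, {\em Shrinking targets versus recurrence: A survey on the Hausdorff dimension theory,} preprint, arXiv:2610.19546 (2026).

\bibitem{KW} Y. Katznelson and B. Weiss, {\em Commuting measure-preserving transformations,} Israel J. Math. {\bf 12} (1972), 161--173.

\bibitem{Kh} A. Khintchine, {\em \"Uber eine Klasse linearer diophantischer Approximationen,} Rend. Circ. Mat. Palermo {\bf 50} (1926), 170--195.

\bibitem{Mo} N. Moshchevitin, {\em A note on badly approximable affine forms and winning sets,} Mosc. Math. J. {\bf 11} (2011), 129--137.

\bibitem{Sh} L. Shepp, {\em Covering the circle with random arcs,} Israel J. Math. {\bf 11} (1972), 328--345.

\bibitem{Ts} J. Tseng, {\em Badly approximable affine forms and Schmidt games,} J. Number Theory {\bf 129} (2009), 3020--3025.

\end{thebibliography}
\end{document}
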